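\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf Parabolic conjugation of nilpotent matrices by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of M.~Boos's criterion for a parabolic subgroup of $\GL_n(\mathbf{C})$ to have finitely many conjugation orbits on the matrices $N$ with $N^x=0$, in the corrected form due to G.~Bellamy and M.~Boos. Gaussian elimination takes the place of covering theory and of the computation of Auslander-Reiten quivers. All infinite cases follow from one dimension count, which also shows that the criterion holds for each nilpotent conjugacy class separately.
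\end{abstract}

\section{Introduction}\label{intro}
By the Jordan normal form, the nilpotent $n\times n$-matrices fall into finitely many conjugacy classes. If we only conjugate by a parabolic subgroup $P\subseteq\GL_n$, continuous parameters may appear, and one would like to know when they do.\\[1ex]
M.~Boos studies this question for the variety $\N_n^{(x)}$ of matrices with $N^x=0$. Her criterion \cite[Theorem 5.1]{Bo1}, \cite[Theorem 7.1]{Bo2} names two finite cases: $x\leq 2$, and $x=3$ with $P$ maximal. As printed there, the list is incomplete. The stabilizer of a line or of a hyperplane has finitely many orbits for every $x$, by the work of P.~Achar and A.~Henderson \cite{AH} and R.~Travkin \cite{Tr} on the enhanced nilpotent cone. G.~Bellamy and M.~Boos add this case in \cite[Theorem 4.1]{BeBo}. We prove the corrected statement, including the trivial case $P=\GL_n$, as Theorem \ref{main}.\\[1ex]
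For $x=2$, several approaches are available. Finiteness follows from D.~Panyushev's description of the spherical nilpotent orbits \cite{Pa}, and M.~Boos and M.~Reineke \cite{BoRe} classify the Borel-orbits by means of quiver representations. These orbits are related to the Bruhat decomposition by M.~Bender \cite{Be} and by P.-E.~Chaput, L.~Fresse and T.~Gobet \cite{CFG}; our argument for $x=2$ is a bare version of that relation.\\[1ex]
The difficult case is $x=3$. In \cite{Bo1,Bo2}, the orbits are viewed as modules over a finite-dimensional algebra. The covering theory of K.~Bongartz and P.~Gabriel \cite{BoGa} is applied to this algebra, and an Auslander-Reiten quiver with thirty vertices up to shift is knitted. Our main contribution is a direct argument for this case. We write $N$ as a strictly triangular $3\times 3$-block matrix in which the two blocks next to the diagonal have finitely many normal forms. What then remains of the corner block is a linear map between two spaces with flags, and it is normalized by row and column operations.\\[1ex]
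The linear algebra we need is proved in Section \ref{background}, and the orbits are expressed in terms of flags in Section \ref{translation}. Sections \ref{x2} and \ref{x3} treat $x=2$ and $x=3$. The criterion is deduced in Section \ref{criterion}. Apart from basic facts on dimensions of varieties, we only use the Jordan normal form and the Krull-Remak-Schmidt theorem without proof.

\section{Theoretical background}\label{background}
All vector spaces are finite-dimensional over $K=\mathbf{C}$; any algebraically closed field would do. A \textit{flag} is a chain of subspaces, not necessarily complete. A basis is \textit{adapted} to a flag if each member of the flag is spanned by basis vectors. A decomposition $V=\bigoplus_i V_i$ \textit{splits} a flag if $X=\bigoplus_i (X\cap V_i)$ for each member $X$.

\subsection{Two flags}
We begin with the classical Bruhat decomposition of rectangular matrices. A \textit{partial permutation matrix} has entries $0$ and $1$, with at most one $1$ in each row and in each column.

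\begin{lemma}\label{gauss}
Let $S$ and $T$ be vector spaces, each with a flag. Every linear map $S\to T$ is given by a partial permutation matrix in suitable adapted bases, and the product of the stabilizers of the two flags has finitely many orbits in $\Hom(S,T)$.
\end{lemma}
\begin{proof}
Fix ordered bases such that the members of the flags are spanned by initial segments. The stabilizers allow us to rescale rows and columns, to add a multiple of a row to an earlier row, and to add a multiple of a column to a later column. Rescale the lowest non-zero entry of the first non-zero column to $1$ and use it to clear its column and its row. Delete both and continue by induction.
\end{proof}

\begin{corollary}\label{twoflags}
Any two flags in $V$ have a common adapted basis. In particular:
\begin{enumerate}
\item $\GL(V)$ has finitely many orbits on pairs of flags.
\item Given a flag $F$ and subspaces $0=X_0\subseteq\dots\subseteq X_r=V$, there is a decomposition $V=V_1\oplus\dots\oplus V_r$ which splits $F$ and satisfies $X_j=V_1\oplus\dots\oplus V_j$ for all $j$.
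\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{gauss} to $\id_V$. Thus, every pair of flags is conjugate to a pair of coordinate flags, which gives (1). For (2), let $V_j$ be spanned by the basis vectors in $X_j\setminus X_{j-1}$.
\end{proof}

\subsection{Adding a subspace}
The next lemma trades a subspace for a flag in a smaller space. The idea is familiar from the reduction of poset representations by L.~A.~Nazarova and A.~V.~Roiter \cite{NR}.

\begin{lemma}\label{add}
Let $H\subseteq \GL(A)$ be a subgroup with finitely many orbits on the flags in $A$, and let $H'\subseteq\GL(C)$ be the stabilizer of a flag in $C$. Then $H\times H'$ has finitely many orbits on the subspaces of $A\oplus C$.
\end{lemma}
\begin{proof}
Refine the flag in $C$ to a complete flag $0=C_0\subset\dots\subset C_s=C$. To a subspace $U$ we attach the data
\[\dim(U+C_i)\quad\textrm{and}\quad A_i:=A\cap(U+C_i)\qquad(0\leq i\leq s).\]
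The $A_i$ form a flag, so these data take finitely many values up to $H$. It suffices to show that they determine $U$ up to $H'$. We choose $c_i\in C_i\setminus C_{i-1}$ according to three mutually exclusive cases.
\begin{enumerate}
\item[(i)] If $U+C_i=U+C_{i-1}$, we can take $c_i\in U$. Put $a_i:=0$.
\item[(ii)] If $A_i\neq A_{i-1}$, pick any $a_i\in A_i\setminus A_{i-1}$ and then $c_i\in C_i$ with $a_i+c_i\in U$. Since $a_i\notin A_{i-1}$, we have $c_i\notin C_{i-1}$.
\item[(iii)] Otherwise, choose $c_i$ arbitrarily. Here $U\cap(A+C_i)=U\cap(A+C_{i-1})$. Indeed, let $a+c\in U$ with $a\in A$ and $c\in C_i$. Then $a\in A_i=A_{i-1}$, so $c\in U+C_{i-1}$. As we are not in case (i), this forces $c\in C_{i-1}$.
\end{enumerate}
The spaces $U\cap(A+C_i)$ grow from $A_0$ to $U$ in steps of dimension at most one. Hence $U$ is spanned by $A_0$ and the vectors $a_i+c_i$ from (i) and (ii). For a second subspace $U'$ with the same data, the same cases occur, and we can use the same $a_i$ to obtain vectors $c_i'$. The map $c_i\mapsto c_i'$ lies in $H'$ and carries $U$ to $U'$.
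\end{proof}

Two applications of the lemma give the following special cases of P.~Gabriel's theorem \cite{Ga}, of types $D$ and $E_6$ (see also \cite{MWZ}).

\begin{corollary}\label{five}
The group $\GL(W)$ has finitely many orbits on
\begin{enumerate}
\item the triples $(A,U,F)$ of two subspaces and a flag in $W$;
\item the systems $(A'\subseteq A,~Z\subseteq Z',~U)$ of five subspaces of $W$ with $A\cap Z=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (2), denote the flag $Z\subseteq Z'$ by $F$. In both cases, Corollary \ref{twoflags} allows us to fix everything except $U$ and to choose a decomposition $W=A\oplus C$ which splits $F$. The stabilizer of the fixed subspaces contains $H\times H'$, where $H'\subseteq\GL(C)$ is the stabilizer of $F\cap C$ and $H\subseteq\GL(A)$ is as follows.\\[1ex]
In (1), $H$ is the stabilizer of $F\cap A$; it has finitely many orbits on flags by Corollary \ref{twoflags}. In (2), as $A\cap Z=0$, we can take the stabilizer of the two subspaces $A'$ and $A\cap Z'$; it has finitely many orbits on flags by (1). Lemma \ref{add} applies in either case.
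\end{proof}

\section{Translation to operators with a flag}\label{translation}
Let $P\subseteq\GL_n$ be the group of invertible block upper-triangular matrices with block sizes $b_1,\dots,b_p\geq 1$; it is \textit{maximal} if $p=2$. A flag $F=(0=F_0\subseteq\dots\subseteq F_p=V)$ has \textit{type} $(b_i)_i$ if $\dim F_i/F_{i-1}=b_i$ for all $i$.\\[1ex]
The flags of this type in $K^n$ form a single $\GL_n$-orbit with stabilizer $P$. Therefore, the $P$-orbits in $\N_n^{(x)}$ correspond to the isomorphism classes of triples $(V,N,F)$, where $N$ is an endomorphism of $V$ with $N^x=0$ and $F$ is a flag of type $(b_i)_i$. The $P$-orbits inside one class $\GL_n.N$ correspond to the orbits of the centralizer of $N$ on the flags of this type.\\[1ex]
A triple can be read as a representation $F_1\to\dots\to F_p\circlearrowleft$ of a quiver. By the Krull-Remak-Schmidt theorem, a finite-dimensional representation of a quiver is a direct sum of indecomposables, which are unique up to order and isomorphism. Thus, triples can be cancelled:
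\begin{equation}\label{cancel}
M\oplus L\cong M'\oplus L\quad\Longrightarrow\quad M\cong M'.
\end{equation}
We need this only for the infinite cases.

\section{$P$-conjugation on $\N_n^{(2)}$}\label{x2}

\begin{proposition}\label{square}
Every $P$-orbit in $\N_n^{(2)}$ contains a partial permutation matrix. In particular, the number of orbits is finite.
\end{proposition}
\begin{proof}
Given $(V,N,F)$ with $N^2=0$, choose a decomposition $V=\ker N\oplus C$ which splits $F$. Apply Lemma \ref{gauss} to $N\colon C\to\ker N$ and the flags induced by $F$. The two bases together form a basis of $V$ adapted to $F$, in which $N$ is a partial permutation matrix.
\end{proof}

The parametrization of the orbits in \cite[Theorem 4.2]{Bo1} follows as well. Let $m_{k,l}$ be the number of ones in the block $(k,l)$ of a partial permutation matrix $N$ with $N^2=0$. These numbers determine $N$ up to permutations of the basis within the blocks, and their only constraint is $\sum_l(m_{k,l}+m_{l,k})\leq b_k$ for all $k$. They depend only on the orbit, because
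\[\dim(NF_j+F_i)-\dim F_i=\sum_{k>i,~l\leq j}m_{k,l}\qquad(0\leq i,j\leq p).\]

\section{$P$-conjugation on $\N_n^{(3)}$}\label{x3}

\begin{proposition}\label{cube}
A maximal parabolic subgroup has finitely many orbits in $\N_n^{(3)}$.
\end{proposition}
\begin{proof}
We have to show that there are finitely many isomorphism classes of triples $(V,N,U)$, where $\dim V=n$, $N^3=0$ and $U\subseteq V$ is a subspace. By Corollary \ref{twoflags}, we can write $V=V_1\oplus V_2\oplus V_3$ and $U=U_1\oplus U_2\oplus U_3$ with $U_i\subseteq V_i$ and
\[V_1=N(\ker N^2),\qquad V_1\oplus V_2=\ker N^2.\]
Then
\[N=N_\gamma:=\begin{pmatrix}0&\beta&\gamma\\0&0&\alpha\\0&0&0\end{pmatrix},\]
where $\beta\colon V_2\to V_1$ is surjective and $\beta\alpha\colon V_3\to V_1$ is injective. In $W:=V_2$, consider the five subspaces
\[A':=\alpha U_3\subseteq A:=\alpha V_3,\qquad Z:=\ker\beta\subseteq Z':=\beta^{-1}(U_1),\qquad U_2.\]
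Since $A\cap Z=0$, Corollary \ref{five} leaves finitely many possibilities for this system up to isomorphism, so we may fix it. We use $\beta$ and $\alpha$ to identify
\[V=W/Z\oplus W\oplus A,\qquad U=Z'/Z\oplus U_2\oplus A'.\]
Now $\alpha$ is the inclusion, $\beta$ is the projection, and only $\gamma\colon A\to W/Z$ varies. It induces a map
\[\overline{\gamma}\colon~S:=U_2\cap A'~\longrightarrow~T:=W/(U_2+Z').\]

\textbf{Claim 1}: If $\overline{\gamma}=\overline{\gamma'}$, then $(V,N_\gamma,U)\cong(V,N_{\gamma'},U)$.\\[1ex]
Put $\delta:=\gamma-\gamma'$, so that $\delta S\subseteq \beta U_2+U_1$. It suffices to find linear maps $f\colon W\to W/Z$ and $g\colon A\to W$ with
\[fU_2\subseteq U_1,\qquad gA'\subseteq U_2,\qquad \delta=\beta g-f\alpha.\]
Indeed, the matrix
\[q:=\begin{pmatrix}1&f&0\\0&1&g\\0&0&1\end{pmatrix}\]
then stabilizes $U$ and satisfies $qN_\gamma=N_{\gamma'}q$. Take a basis of $W$ adapted both to $U_2$ and to $A'\subseteq A$, and let $f$ vanish on the basis vectors outside $A$. For a basis vector $w\in A$, we solve $\delta w=\beta gw-fw$ as follows.
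\begin{itemize}
\item If $w\notin U_2$, put $fw:=-\delta w$ and $gw:=0$.
\item If $w\in U_2\setminus A'$, put $fw:=0$ and let $gw$ be any preimage of $\delta w$ under $\beta$.
\item If $w\in S$, write $\delta w=\beta u_2-u_1$ with $u_i\in U_i$, and put $fw:=u_1$ and $gw:=u_2$.
\end{itemize}
Both inclusions hold on basis vectors, which proves Claim 1.\\[1ex]
Let $G\subseteq\GL(W)$ be the stabilizer of the five subspaces. An element $h\in G$ acts diagonally on $V$, stabilizes $U$ and conjugates $N_\gamma$ to $N_{h\gamma h^{-1}}$. By Claim 1, it remains to see that $G$ has finitely many orbits in $\Hom(S,T)$. We equip $S$ with the flag induced by $Z\subseteq Z'$, and $T$ with the image of the flag $A'\subseteq A$.\\[1ex]
\textbf{Claim 2}: If $\sigma\in\GL(S)$ and $\tau\in\GL(T)$ stabilize these flags, then the pair $(\sigma,\tau)$ is induced by an element of $G$.\\[1ex]
Choose a decomposition $W=S\oplus C$ which splits $Z\subseteq Z'$, and put $h:=\sigma\oplus\id_C$. Then $h$ stabilizes $Z$ and $Z'$. The image of $h-\id$ lies in $S$, hence in each of $U_2$, $A'$ and $A$. So $h$ stabilizes these three spaces too, and it induces $(\sigma,\id_T)$.\\[1ex]
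Dually, choose a decomposition $W=(U_2+Z')\oplus D$ which splits $A'\subseteq A$, identify $D$ with $T$, and put $h':=\id\oplus\,\tau$. Then $h'$ stabilizes $A'$ and $A$, and it fixes $U_2$, $Z$ and $Z'$ pointwise. So $h'\in G$ induces $(\id_S,\tau)$. The product $hh'$ proves Claim 2.\\[1ex]
By Claim 2 and Lemma \ref{gauss}, the number of $G$-orbits in $\Hom(S,T)$ is finite.
\end{proof}

\section{The finiteness criterion}\label{criterion}
Two small steps of the next proof, normalizing a vector in each Jordan block and enlarging an infinite family by a fixed summand, are standard. They are used for a related action by M.~Boos and M.~Bulois \cite[Lemmas 3.7 and 3.3]{BoBu}.

\begin{theorem}\label{main}
Let $x\geq 1$. The group $P$ has finitely many orbits in $\N_n^{(x)}$ if and only if one of the following holds:
\begin{enumerate}
\item $x\leq 2$;
\item $x=3$ and $P$ is maximal;
\item $P$ has block sizes $(n)$, $(1,n-1)$ or $(n-1,1)$.
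\end{enumerate}
In all other cases, $P$ has infinitely many orbits in every nilpotent $\GL_n$-class whose largest Jordan block has size $\min(x,n)$.
\end{theorem}
\begin{proof}
Finiteness in cases (1) and (2) is given by Propositions \ref{square} and \ref{cube}.\\[1ex]
In case (3), we may fix one of the finitely many Jordan forms, say $V=\bigoplus_i K[t]/(t^{\lambda_i})$ with $N$ acting as $t$. This settles $P=\GL_n$. The $i$-th component of a vector $v\in V$ is a unit times $t^{k_i}$, where $0\leq k_i\leq\lambda_i$. Multiplying the summands by units commutes with $N$, so the centralizer of $N$ moves $v$ to one of the finitely many vectors $(t^{k_i})_i$. Hence it has finitely many orbits on lines. For hyperplanes, apply this to the transpose of $N$ on $V^*$.\\[1ex]
Now assume that none of the three conditions holds, and put $m:=\min(x,n)$. Then
\[\textrm{(a)}\quad p\geq 3,~m\geq 3,\qquad\textrm{or}\qquad\textrm{(b)}\quad p=2,~b_1,b_2\geq 2,~m\geq 4.\]
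Choose integers $0\leq c_i\leq b_i$ with sum $m$, such that at least three of them are positive in case (a), and $c_1,c_2\geq 2$ in case (b). The variety of flags of type $(c_i)_i$ in $K^m$ has dimension
\[\sum_{i<j}c_ic_j\geq m.\]
Indeed, in case (a) we arrange the positive $c_i$ in a cycle, and the products of neighbours already add up to at least $m$. In case (b), we have $c_1c_2\geq c_1+c_2$.\\[1ex]
The centralizer of the nilpotent Jordan block $J$ of size $m$ consists of the invertible polynomials in $J$. It has dimension $m$, and the scalars fix every flag. Its orbits on this flag variety therefore have dimension at most $m-1$, so there are infinitely many of them. In other words, there are infinitely many pairwise non-isomorphic triples $(K^m,J,F)$ of type $(c_i)_i$.\\[1ex]
Let $N'\in\N_{n-m}^{(x)}$ be arbitrary, and add to all these triples one fixed triple $(K^{n-m},N',F')$ of type $(b_i-c_i)_i$. By (\ref{cancel}), the sums are pairwise non-isomorphic. They give infinitely many $P$-orbits in the class of $J\oplus N'\in\N_n^{(x)}$.
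\end{proof}

In particular, whether $P$ has finitely many orbits in a given nilpotent conjugacy class depends only on $P$ and on the size of the largest Jordan block.

\end{document}
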